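\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Turning points with periodic weights in general domains]
{Turning points of lozenge tilings with periodic weights in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local behaviour of random lozenge tilings at the turning points on a straight side of a general domain. In a trapezoid adjacent to the side the weights are periodic, with any period, in the transversal direction. Outside the trapezoid the domain and the weights are arbitrary. The turning points carry independent GUE minor processes, possibly with drifts, and the remaining slices differ from these by independent geometric jumps. The convergence holds in total variation, conditionally on the tiling outside the trapezoid, under a non-degeneracy condition which is necessary and sufficient.

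For skew plane partitions we obtain the same description with arbitrary back walls and non-periodic weights, under a Lindeberg condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the behaviour of random plane partitions and lozenge tilings with periodic weights near the boundary of the domain. By a \textit{partition} we mean a finite non-increasing list $\lambda$ of non-negative integers, and $|\lambda|$ denotes the sum of its entries. Two partitions \textit{interlace}, $\kappa\prec\lambda$, if $\lambda_1\geq\kappa_1\geq\lambda_2\geq\kappa_2\geq\cdots$. The diagonal slices of a (skew) plane partition form a sequence $\lambda^1,\lambda^2,\dots$ of interlacing partitions. Drawn as a pile of cubes, the plane partition is a tiling by three types of lozenges, and $\lambda^t$ records the horizontal lozenges on the $t$-th vertical line from the edge. Given positive numbers $q_t$, we are interested in the measures
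\begin{equation}
\label{eq:measure}
\PP\propto\prod_t q_t^{|\lambda^t|}.
\end{equation}
Constant $q_t$ gives the volume measure, and $q_t=1$ the uniform one.

In a large system the disordered region touches a straight side of the domain at \textit{turning points}. Johansson and Nordenstam \cite{JN} and Okounkov and Reshetikhin \cite{OR2} found that the horizontal lozenges near such a point behave like the eigenvalues of the corners of a GUE matrix, the \textit{GUE minor process}, and predicted that this does not depend on the boundary conditions. Trapezoids with a deterministic boundary were treated in \cite{GP}, \cite{Nov} for the uniform measure and in \cite{MP} for the volume measure. Aggarwal and Gorin \cite{AG} proved the prediction for the uniform measure on general simply connected domains containing a trapezoid along the side.

\subsubsection*{Periodic weights}
For periodic $q_t$ the known results concern exactly solvable boundary conditions. Mkrtchyan \cite{M1} showed that for skew plane partitions with $2$-periodic weights and a staircase back wall the turning point splits in two. He computed the limiting correlation kernel at each of the two points, and also in an intermediate regime where the weights tend to $1$. In \cite{M2} he treated arbitrary periods for ordinary plane partitions with one modified weight. In both papers the turning points are examined one at a time, and the limit is described as several correlated copies of the GUE minor process. Independent GUE minor processes were obtained by Li \cite{Li} on rail-yard graphs, for special boundary conditions and weights. For doubly periodic Aztec diamonds see \cite{RR}, \cite{BB}.

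\subsection{Main results}
We remove the assumption of exact solvability. Let the domain contain a trapezoid of width $m$ along a vertical side of length $O(m)$. Inside the trapezoid let the weights $q_t$ have period $k$, with $q_1\cdots q_k=1+O(1/m)$; apart from this they may depend on $m$ in any way. Outside the trapezoid we allow any finite planar bipartite graph with any positive edge weights. The domain may have holes, and it need not have a limit shape. Put
\begin{equation}
\label{eq:W}
W_t=|\lambda^t|-|\lambda^{t-1}|,\qquad \mu_t=\E W_t,\qquad \sigma_t^2=\Var W_t,\qquad x_t=(q_1\cdots q_{t-1})^{-1}.
\end{equation}

\subsubsection{Turning points}
Suppose that $\sigma_1,\dots,\sigma_k\to\infty$. Put $t$ and $t'$ in the same \textit{class} if $\sigma_t\ln(x_t/x_{t'})$ stays bounded. Each class has its own turning point. Theorem \ref{thm:main} describes any fixed number of slices, up to an error $o(1)$ in total variation:
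\begin{itemize}
\item On the slices of a class, the lozenges near its turning point form a rescaled and rounded minor process of a GUE matrix plus a diagonal drift. The drift consists of the limits of $\sigma_t\ln(x_t/x_{t'})$, with $t'$ the first slice of the class.
\item On every other slice each of these lozenges makes a geometric jump.
\item All the matrices and jumps are independent of each other and of the tiling outside the trapezoid.
\end{itemize}
This covers fixed periodic weights, the intermediate regime of \cite{M1}, and all scales between them. For $k=1$ it extends the convergence in \cite{AG} to volume measures and to multiply connected domains, and it shows that different sides of a domain are asymptotically independent.

We do not compute $\mu_t$ and $\sigma_t$ for a general domain, and we do not treat weights which are also periodic along the side.

\subsubsection{Non-degeneracy}
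The condition $\sigma_t\to\infty$ is necessary. If the $q_t$ are bounded above and below, Theorem \ref{thm:variance} shows that it is equivalent to the single geometric condition
\begin{equation*}
m^{-2}\,\E\sum_{i<j}(\lambda^m_i-\lambda^m_j)\to\infty.
\end{equation*}
The left side is of order $m$ unless the horizontal lozenges on the long side of the trapezoid form, macroscopically, one densely packed interval.

\subsubsection{Skew plane partitions}
Theorem \ref{thm:pp} gives the same description for skew plane partitions of unbounded height, with no periodicity assumption and with explicit $\mu_t$ and $\sigma_t$. In the models of \cite{M1} and \cite{M2} it identifies the correlation between the copies of the GUE minor process at one turning point. On the scale of the fluctuations the copies coincide, and on the lattice scale they differ by independent geometric variables.

\subsubsection{The method}
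No correlation kernel is available, and we work with the partition function as a function of the $x_t$. In Section \ref{sec:positivity} we show that it stays positive when two variables are replaced by a complex conjugate pair near one of the $x_t$. By the Pl\"ucker relations for planar dimers, this forces it to factor approximately into functions of one variable, which gives a central limit theorem for the $W_t$ (Section \ref{sec:generating}). Section \ref{sec:turning} recovers the tiling from the $W_t$.

Several ideas are borrowed. The reduction to a trapezoid with a random boundary is from \cite{AG}, and the identification of the GUE through Schur and Bessel functions follows \cite{GP}, \cite{Nov}. Zero-free regions were derived from three-term recurrences in \cite{SV}, and they are used to prove central limit theorems in \cite{LPRS}, \cite{MS}. Independent GUE blocks attached to groups of equal parameters appear for random words in \cite{ITW}.

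\section{Background and notation}
\subsection{Notation}
\label{sec:notation}

A \textit{pattern} of depth $m$ is a sequence $\emptyset=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^m$ in which $\lambda^t$ has $t$ entries. The Schur polynomial $s_\nu(x_1,\dots,x_m)$ is the sum of $\prod_t x_t^{W_t}$ over the patterns with $\lambda^m=\nu$. For its standard properties we refer to \cite{Mac}.

A probability measure on patterns is \textit{Gibbs} with parameters $x_1,\dots,x_m>0$ if
\begin{equation*}
\PP(\lambda^1,\dots,\lambda^m)=\frac{\omega(\lambda^m)}{Z(x)}\prod_{t=1}^m x_t^{W_t},
\qquad Z(u)=\sum_\nu\omega(\nu)s_\nu(u_1,\dots,u_m),
\end{equation*}
for some function $\omega\geq0$. The first $n$ slices of a Gibbs measure are again Gibbs, and
\begin{equation*}
\E\, e^{\sum_t\zeta_tW_t}=Z(x_1e^{\zeta_1},\dots,x_me^{\zeta_m})/Z(x).
\end{equation*}
Since $s_\nu$ is symmetric, the joint law of $\lambda^m$ and the $W_t$ does not change if the $x_t$ and the $W_t$ are permuted in the same way. We refer to this as \textit{reordering}.

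Consider a trapezoid on the triangular lattice with a vertical side of length $L\geq1$, two sides of length $m$ meeting it at $120^\circ$, and a long vertical side of length $L+m$. We say that a domain \textit{contains} the trapezoid if the trapezoid lies in it and no lozenge is allowed to cross the first three sides. Then the $t$-th vertical line carries $t$ horizontal lozenges, at positions $\lambda^t_i+t-i$, where $(\lambda^t)$ is a pattern with $\lambda^m_1\leq L$. A tiling gets the weight $\prod_{t<m}q_t^{|\lambda^t|}$ times the product of the edge weights outside the trapezoid. The only fact we need about the outside is the following consequence of Kasteleyn's theory.

\begin{theorem}[Theorem 3 of \cite{Spe}, weighted version]
Let a finite bipartite graph with positive edge weights be embedded in a disc, with $M$ white boundary vertices numbered in circular order, and with $m$ more black than white internal vertices. There is a real $m\times M$ matrix whose minor in any set $U$ of $m$ columns is the total weight of the matchings which cover all internal vertices and exactly the boundary vertices in $U$.
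\end{theorem}

Apply this to the outside of the trapezoid, taking as boundary vertices the $L+m$ triangles of the trapezoid along its long side. Note that $\prod_tx_t^{W_t}=x_m^{|\lambda^m|}\prod_{t<m}q_t^{|\lambda^t|}$, and that a factor $x_m^{|\lambda^m|}$ can be absorbed by rescaling the columns of the matrix. Hence the pattern is Gibbs, $\omega$ is supported on $\nu_1\leq L$, and $\omega(\nu)$ is the minor of a real $m\times(L+m)$ matrix in the columns $\nu_i+m-i$. We call a Gibbs measure with these properties \textit{planar}. By the Cauchy--Binet formula there are then real polynomials $f_i$ with
\begin{equation}
\label{eq:det}
Z(u)\prod_{i<j}(u_j-u_i)=\det\big[f_i(u_j)\big]_{i,j=1}^m.
\end{equation}
The indicator of one partition is a possible $\omega$. So a planar measure conditioned on $\lambda^m=\nu$ is again planar.

\subsection{The scaling limit}
Fix $k\geq1$ and $K\geq1$. We consider planar measures of depth $m\to\infty$ such that
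\begin{equation}
\label{eq:assumption}
L\leq Km,\qquad x_{t+k}=p\,x_t\quad(1\leq t\leq m-k),\qquad |\ln p|\leq K/m.
\end{equation}
In terms of \eqref{eq:measure}, the $q_t$ are $k$-periodic and $p=(q_1\cdots q_k)^{-1}$. We look at the first $n$ slices, where $n$ is fixed but arbitrary and $m$ is large in terms of $n,k,K$. Unless stated otherwise, $c,C,\delta$ are positive constants depending only on $k$ and $K$, and $f\asymp g$ means $cg\leq f\leq Cg$. A \textit{geometric variable with ratio} $\theta$ takes the value $j\geq0$ with probability $(1-\theta)\theta^j$.

For a partition $\nu$ with $\ell$ entries put
\begin{equation*}
D(\nu)=\sum_{i<j}(\nu_i-\nu_j)=\sum_i(\ell+1-2i)\nu_i.
\end{equation*}
Averaging over $j$ shows that some entry $\nu_*$ of $\nu$ satisfies
\begin{equation}
\label{eq:median}
\sum_i|\nu_i-\nu_*|\leq 2D(\nu)/\ell.
\end{equation}

\section{Schur polynomials at a pair of conjugate points}
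\label{sec:positivity}

Fix $A\geq1$. In this section $N\geq1$, $|\ln p|\leq A/N$, $X=(p,p^2,\dots,p^N)$, and constants depend only on $A$. We show that $s_\nu(X,u,\bar u)>0$ for $\nu_1\leq AN$ and for $u$ in a neighbourhood of $1$ which does not shrink with $N$.

\subsection{A recurrence for rectangles}
For a set $U$ of non-negative integers and a list $Y$ of $|U|$ variables, write $S_U(Y)=s_\nu(Y)$, where $U=\{\nu_i+|U|-i\}$. Abbreviate $U\cup\{i,j\}$ by $Uij$. For $i<j<l$ outside $U$, the three-term Pl\"ucker relation and the Desnanot--Jacobi identity for alternants read
\begin{gather}
\label{eq:P1}
S_{Uj}(X)S_{Uil}(X,u)=S_{Ui}(X)S_{Ujl}(X,u)+S_{Ul}(X)S_{Uij}(X,u),\\
\label{eq:P2}
S_{Uj}(X,u)S_{Ui}(X,v)-S_{Ui}(X,u)S_{Uj}(X,v)=(u-v)S_{Uij}(X,u,v)S_U(X).
\end{gather}
Let $T_{a,b}(Y)$ be the Schur polynomial of the rectangle with $b$ rows of length $a$, with $T_{a,-1}=0$. Write $T_{a,b}=T_{a,b}(X)$ and $T'_{a,b}=T_{a,b}(X,u)$. For $a\geq0$ and $0\leq b\leq N$ we have
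\begin{gather}
\label{eq:Ta}
T'_{a+1,b}T_{a,b}=T'_{a,b}T_{a+1,b}+uT'_{a,b+1}T_{a+1,b-1},\\
\label{eq:Tb}
T'_{a+1,b+1}T_{a+1,b}=T'_{a+1,b}T_{a+1,b+1}+uT'_{a,b+1}T_{a+2,b},\\
\label{eq:Tc}
\Im\big(T'_{a+1,b+1}\overline{T'_{a+1,b}}\big)=\Im u\cdot T_{a,b+1}(X,u,\bar u)\,T_{a+2,b}.
\end{gather}
To see this put $d=N-b$, and recall that shifting $U$ by one multiplies $S_U$ by the product of the variables. Then use, respectively,
\begin{itemize}
\item \eqref{eq:P1} with $U=[1,d]\cup[d+a+2,N+a]$ and $(i,j,l)=(0,d+a+1,N+a+1)$;
\item \eqref{eq:P1} with $U=[1,d-1]\cup[d+a+2,N+a+1]$ and $(i,j,l)=(0,d,d+a+1)$;
\item \eqref{eq:P2} with $U=[0,d-1]\cup[d+a+2,N+a+1]$, $(i,j)=(d,d+a+1)$, $v=\bar u$.
\end{itemize}
The remaining cases, $b=0$ in \eqref{eq:Ta} and $b=N$ in \eqref{eq:Tb}, are immediate.

Fix $b$ and let $z_a(u)=T'_{a,b+1}/T'_{a,b}$, so that $z_0=1$. Equations \eqref{eq:Ta} and \eqref{eq:Tb} become
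\begin{equation}
\label{eq:recurrence}
\frac{T'_{a+1,b}}{T'_{a,b}}=\frac{T_{a+1,b}}{T_{a,b}}(1+\beta_2uz_a),\qquad
z_{a+1}=M_a(uz_a),\qquad M_a(w)=\beta_0+\frac{\beta_1w}{1+\beta_2w},
\end{equation}
where
\begin{equation*}
\beta_0=\frac{T_{a+1,b+1}}{T_{a+1,b}}\geq0,\qquad
\beta_1=\frac{T_{a+2,b}T_{a,b}}{T_{a+1,b}^2}>0,\qquad
\beta_2=\frac{T_{a+1,b-1}}{T_{a+1,b}}\geq0.
\end{equation*}
In particular $M_a$ preserves the upper half-plane.

\subsection{Contraction}
In logarithmic coordinates the derivative of $M_a$ is
\begin{equation}
\label{eq:rho}
\rho_a(w)=\frac{wM_a'(w)}{M_a(w)}
=\frac{\beta_1w}{(1+\beta_2w)\big(\beta_0+(\beta_0\beta_2+\beta_1)w\big)}
=\Big(1-\frac{\beta_0}{M_a(w)}\Big)\frac1{1+\beta_2w}.
\end{equation}
Let $[j]=1+p+\dots+p^{j-1}$. At $u=1$ the hook-content formula gives
\begin{equation*}
Q_{a,b}:=\frac{T_{a,b}}{T'_{a,b}}=p^{ab}\prod_{i=1}^b\frac{[N+1-i]}{[N+1+a-i]}.
\end{equation*}
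Therefore
\begin{equation*}
\rho_a(z_a(1))=\Big(1-\frac{Q_{a+1,b+1}}{Q_{a+1,b}}\Big)\frac{Q_{a+1,b}}{Q_{a,b}}
=\frac{[a+1]}{[N+a+1-b]}\cdot\frac{p^b[N+a+1-b]}{[N+a+1]}
=\frac{p^b[a+1]}{[N+a+1]}.
\end{equation*}
The last numerator consists of all but $N$ of the terms of the denominator. For $a\leq(A+2)N$ these terms are comparable to each other, so $\rho_a(z_a(1))\leq1-2c$ for some $c>0$. The linear factors in the middle expression of \eqref{eq:rho} have non-negative coefficients. Replacing $w>0$ by $we^\xi$ changes each of them by a relative amount at most $|e^\xi-1|$. Hence there is a constant $\epsilon\in(0,\frac12)$ such that these factors do not vanish and
\begin{equation}
\label{eq:contraction}
|\rho_a(z_a(1)e^\xi)|\leq1-c\qquad\text{for }|\xi|\leq\epsilon,\quad a\leq(A+2)N.
\end{equation}

Let $u=e^\zeta$ with $|\zeta|\leq c\epsilon$ and $\Im\zeta>0$. Suppose that $T'_{a,b}\neq0$, $\Im z_a(u)\geq0$ and $z_a(u)=z_a(1)e^{\xi_a}$ with $|\xi_a|\leq(1-c)\epsilon$. This holds for $a=0$. Then $|\zeta+\xi_a|\leq\epsilon$, so \eqref{eq:recurrence} and \eqref{eq:contraction} give $T'_{a+1,b}\neq0$ and $|\xi_{a+1}|\leq(1-c)\epsilon$. Moreover $0<\arg(uz_a)\leq\epsilon$, so $\Im z_{a+1}(u)>0$. By induction and \eqref{eq:Tc},
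\begin{equation}
\label{eq:rectangles}
T_{a,b}(X,u,\bar u)>0\qquad\text{for }0\leq a\leq(A+2)N
\end{equation}
and $1\leq b\leq N+1$. For $b=N+2$ the left side is a power of the product of the variables, so \eqref{eq:rectangles} holds as well.

\subsection{Arbitrary shapes}
We use Fekete's lemma \cite[Lemma 2.1]{Pin}. It concerns a real matrix with $b$ columns and at least $b$ rows. If all minors of order $b-1$ in the first $b-1$ columns are positive, and all minors of order $b$ in consecutive rows are positive, then all minors of order $b$ are positive.

Consider the real matrix $[h_{i-j}(X,u,\bar u)]$ with $0\leq i\leq AN+N+1$ and $0\leq j\leq N+1$, where $h_i$ is the complete symmetric polynomial. By the Jacobi--Trudi formula its minors of order $b$ in the first $b$ columns are Schur polynomials, and those in consecutive rows are the ones in \eqref{eq:rectangles}. Induction on $b$ shows that $s_\kappa(X,u,\bar u)>0$ whenever $\kappa_1\leq AN$ and $\kappa$ has at most $N+2$ rows. Further positive variables $X'$ can be added by the branching rule $s_\nu(Y,X')=\sum_\kappa s_\kappa(Y)s_{\nu/\kappa}(X')$. This proves the following.

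\begin{theorem}
\label{thm:positivity}
For every $A\geq1$ there is $\delta_0>0$ with the following property. Let $N\geq1$ and $|\ln p|\leq A/N$, let $X'$ be a finite list of positive numbers, and let $\zeta\in\mathbb{C}$, $|\zeta|\leq\delta_0$. Then
\begin{equation*}
s_\nu(e^\zeta,e^{\bar\zeta},p,p^2,\dots,p^N,X')>0
\end{equation*}
for every $\nu$ with $\nu_1\leq AN$ and with no more rows than there are variables.
\end{theorem}

\section{The generating function of the first slices}
\label{sec:generating}

We return to a planar measure satisfying \eqref{eq:assumption}. Let $a_t=\ln x_t$ and $F_t(\zeta)=\ln\E e^{\zeta W_t}$.

For $t\leq n$, the parameters $x_j$ with $j>n$ and $j\equiv t\pmod k$ have the form $xp,\dots,xp^N$, where $N\geq m/2k$ and $\ln x=a_t+O(n/m)$. Recall that $\omega\geq0$. By Theorem \ref{thm:positivity} and homogeneity there is a small $\delta$ such that
\begin{equation}
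\label{eq:Zpositive}
\parbox{0.85\textwidth}{$Z>0$ if two of the first $n$ variables equal $e^\zeta,e^{\bar\zeta}$ with $|\zeta-a_t|\leq12\delta$, the rest of the first $n$ are positive, and $u_j=x_j$ for $j>n$.}
\end{equation}

Call a holomorphic function $R$ on the disc $|\zeta-a|<12\delta$, $a\in\mathbb{R}$, \textit{typically real} if it is real on the real diameter and $\Im R\geq0$ above it. By Rogosinski's inequality \cite{Rog} its Taylor coefficients satisfy $|R_j|(12\delta)^{j-1}\leq jR_1$; to see this, integrate $\Im R$ against $\sin j\vartheta$ over a half circle and use $|\sin j\vartheta|\leq j\sin\vartheta$. As $\sum_{j\geq2}j^212^{1-j}<\frac12$, it follows that
\begin{equation}
\label{eq:typical}
|R'(\zeta)-R'(a)|\leq\tfrac12R'(a)\qquad\text{for }|\zeta-a|\leq\delta.
\end{equation}

\subsection{Two variables}
Take $t\neq t'$ in $[1,n]$ and give the rest of the first $n$ variables arbitrary positive values. Write $Z(u,v)$ for $Z$ as a function of $u_t$ and $u_{t'}$, and let $B(u,v)=(u-v)Z(u,v)$. Then
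\begin{equation}
\label{eq:plucker}
B(u,v)B(w_1,w_2)=B(u,w_1)B(v,w_2)-B(u,w_2)B(v,w_1).
\end{equation}
If the other variables are distinct, this is the Pl\"ucker relation for \eqref{eq:det}. The general case follows by continuity.

Choose $w_1>w_2>e^{12\delta}\max(x_t,x_{t'})$ and put $R(\zeta)=B(e^\zeta,w_1)/B(e^\zeta,w_2)$. By \eqref{eq:plucker},
\begin{equation}
\label{eq:R}
R(\zeta)-R(\zeta')=\frac{(e^\zeta-e^{\zeta'})Z(e^\zeta,e^{\zeta'})B(w_1,w_2)}{B(e^\zeta,w_2)B(e^{\zeta'},w_2)}.
\end{equation}
Thus $R$ is strictly increasing on $(-\infty,\ln w_2)$. Let $\zeta$ be non-real and within $12\delta$ of $a_t$ or $a_{t'}$. If $B(e^\zeta,w_2)$ vanished, so would its conjugate, and \eqref{eq:plucker} would contradict \eqref{eq:Zpositive}. Now \eqref{eq:R} with $\zeta'=\bar\zeta$ shows that $R$ is typically real in both discs.

By \eqref{eq:typical}, the difference quotients of $R$ in the disc $|\zeta-a_t|\leq\delta$ lie within $\frac12R'(a_t)$ of $R'(a_t)>0$. Solving \eqref{eq:R} for $Z$, we get
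\begin{equation}
\label{eq:factor}
Z(e^\zeta,e^{\zeta'})=\exp\big(\Psi(\zeta)+\Psi(\zeta')+\mathcal{E}(\zeta,\zeta')\big),\qquad|\mathcal{E}|\leq C,
\end{equation}
for $|\zeta-a_t|,|\zeta'-a_t|\leq\delta$, where $\Psi$ and $\mathcal{E}$ are holomorphic and real at real points. Taking $t'=t+k$, with $n$ enlarged if necessary, we see that $F_t$ is holomorphic in $|\zeta|\leq\delta$.

Next let $\zeta,\zeta'$ be real, with $|\zeta-a_t|\leq\delta/4$ and $|\zeta'-a_{t'}|\leq\delta/4$. We claim that
\begin{equation}
\label{eq:mixed}
\big|\partial_\zeta\partial_{\zeta'}\ln Z(e^\zeta,e^{\zeta'})\big|\leq C.
\end{equation}
If $|\zeta-\zeta'|\leq\delta/4$, this is Cauchy's estimate for $\mathcal{E}$. Otherwise we use the formula
\begin{equation*}
\partial_\zeta\partial_{\zeta'}\ln Z(e^\zeta,e^{\zeta'})=\frac{R'(\zeta)R'(\zeta')}{(R(\zeta)-R(\zeta'))^2}-\frac1{4\sinh^2\frac{\zeta-\zeta'}2},
\end{equation*}
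which follows from \eqref{eq:R}. Monotonicity of $R$ and \eqref{eq:typical} give $|R(\zeta)-R(\zeta')|\geq\frac\delta{12}\max(R'(\zeta),R'(\zeta'))$, so both terms are bounded.

\subsection{One geometric progression}
\label{sec:progression}
Fix $t\leq n$, and let $\ell\asymp m$ be the size of the set $P=\{t,t+k,t+2k,\dots\}\cap[1,m]$. Put $X=(p,\dots,p^{\ell-1})$. For a partition $\kappa$ with $\ell$ entries and $\kappa_1\leq L$ let
\begin{equation*}
F_\kappa(\zeta)=\ln\frac{s_\kappa(e^\zeta,X)}{s_\kappa(1,X)}.
\end{equation*}
This is the logarithmic Laplace transform of a random variable $W\in[0,L]$. We show that
\begin{equation}
\label{eq:Fkappa}
\sup_{|\zeta|\leq\delta}|F_\kappa(\zeta)-F_\kappa'(0)\zeta|\leq C\frac{D(\kappa)}{m^2},\qquad
F_\kappa''(0)\geq c\frac{D(\kappa)}{m^2}.
\end{equation}
By continuity we may assume that $\eta=-\ln p\neq0$. Put $w_i=e^{\eta\kappa_i}\asymp1$, and let $\pi_i\asymp1/m$, $1\leq i\leq\ell$, be the probability vector proportional to $e^{-\eta i}$. By the bialternant formula, the ratio of the values of $s_\kappa$ at $(e^{\eta(\nu_i+\ell-i)})_i$ and at $(e^{\eta(\ell-i)})_i$ is symmetric in $\kappa$ and $\nu$. Taking $\nu=(1)$ and $\nu=(2)$ gives
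\begin{equation}
\label{eq:moments}
\E e^{\eta W}=\bar w:=\sum_i\pi_iw_i,\qquad
\E e^{2\eta W}=\frac{\bar w^2+\sum_i\pi_i^2w_i^2}{1+\sum_i\pi_i^2}.
\end{equation}

\subsubsection{The upper bound}
Let $\kappa'$, with $\kappa'_1\leq L$, be obtained from $\kappa$ by adding one box. By \eqref{eq:P2} with $v=\bar u$ and Theorem \ref{thm:positivity},
\begin{equation*}
\Im\big(s_{\kappa'}(e^\zeta,X)\overline{s_\kappa(e^\zeta,X)}\big)>0\qquad\text{for }|\zeta|<12\delta,\ \Im\zeta>0.
\end{equation*}
So neither polynomial vanishes in this disc, and $R=F_{\kappa'}-F_\kappa$ is typically real. Adding boxes one at a time, we get the same for all $\kappa\subset\kappa'$. By \eqref{eq:typical} and \eqref{eq:moments},
\begin{equation*}
\sup_{|\zeta|\leq\delta}|R(\zeta)-R'(0)\zeta|\leq\tfrac\delta2R'(0)\leq\delta\,\frac{R(\eta)}\eta\leq C\,\frac{|\kappa'|-|\kappa|}m.
\end{equation*}
Let $\kappa'_i=\max(\kappa_i,\kappa_*)$, with $\kappa_*$ as in \eqref{eq:median}. Compare $\kappa'$ both with $\kappa$ and with the constant partition $(\kappa_*,\dots,\kappa_*)$, whose function $F$ is linear. The two comparisons involve $\sum_i|\kappa_i-\kappa_*|$ boxes in total, so \eqref{eq:median} gives the first half of \eqref{eq:Fkappa}.

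\subsubsection{The lower bound}
By \eqref{eq:moments} and the inequality $w_i^2-\bar w^2\geq2\bar w(w_i-\bar w)$,
\begin{equation*}
\Big(1+\sum_i\pi_i^2\Big)\Var e^{\eta W}=\sum_i\pi_i^2(w_i^2-\bar w^2)
\geq2\bar w\sum_{i<j}\pi_i\pi_j(\pi_i-\pi_j)(w_i-w_j).
\end{equation*}
For $i<j$ we have $(\pi_i-\pi_j)(w_i-w_j)\geq c\eta^2(j-i)(\kappa_i-\kappa_j)/m$. Also $\sum_{i<j}(j-i)(\kappa_i-\kappa_j)=\frac\ell2D(\kappa)$. Hence $\Var e^{\eta W}\geq c\eta^2D(\kappa)/m^2$. On the other hand $|\eta W|\leq C$, so $\Var e^{\eta W}\leq C\eta^2\Var W$. This is the second half of \eqref{eq:Fkappa}.

\subsection{Averaging over the boundary}
\label{sec:averaging}
Scale the parameters so that $x_t=1$, and reorder them so that those indexed by $P$ come first. Let $\kappa$ be the $\ell$-th slice of the reordered pattern, and put
\begin{equation*}
V_t=m^{-2}\,\E D(\kappa)\leq Cm.
\end{equation*}
Given $\kappa$, the logarithmic Laplace transform of $W_t$ is $F_\kappa$. Thus $\mu_t=\E F'_\kappa(0)$ and $\sigma_t^2\geq\E F''_\kappa(0)\geq cV_t$.

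For complex $\zeta$ the average $e^{F_t}=\E e^{F_\kappa}$ could involve cancellations. We avoid them by passing to two variables. Take $t'=t+k$ and keep the other variables at their values $x_j$. Since $L|\ln p|\leq C$ we have $Z(1,p)\asymp Z(1,1)$, and so \eqref{eq:factor} gives
\begin{equation*}
|e^{F_t(\zeta)}|^2\asymp\frac{Z(e^\zeta,e^{\bar\zeta})}{Z(1,p)}
=\E\,\frac{s_\kappa(e^\zeta,e^{\bar\zeta},p^2,\dots,p^{\ell-1})}{s_\kappa(1,p,\dots,p^{\ell-1})}
\asymp\E|e^{F_\kappa(\zeta)}|^2,\qquad|\zeta|\leq\delta.
\end{equation*}
In the last step we applied \eqref{eq:factor} to $s_\kappa$, which is itself the partition function of a planar measure. By Jensen's inequality and \eqref{eq:Fkappa},
\begin{equation*}
\Re\big(F_t(\zeta)-\mu_t\zeta\big)\geq-C(1+V_t),\qquad|\zeta|\leq\delta.
\end{equation*}
The Borel--Carath\'eodory inequality turns this into $|F_t(\zeta)-\mu_t\zeta|\leq C(1+V_t)$ for $|\zeta|\leq\delta/2$. Hence
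\begin{equation}
\label{eq:derivatives}
|F_t''|+|F_t'''|\leq C(1+V_t)\ \text{ on }|\zeta|\leq\delta/4,\qquad cV_t\leq\sigma_t^2\leq C(1+V_t).
\end{equation}

Finally let $\zeta$ be real with $|\zeta|\leq\delta/8$. The symmetry of $Z(u,v)$ and \eqref{eq:mixed} give $F'_{t+k}(\zeta)=F'_t(\zeta+\ln p)+O(1/m)$. By \eqref{eq:derivatives} this equals $F'_t(\zeta)+O(1)$. Integrating this estimate, as well as \eqref{eq:mixed} and \eqref{eq:derivatives}, proves the following theorem.

\begin{theorem}
\label{thm:laplace}
Let a planar measure satisfy \eqref{eq:assumption}. For $t\leq n$ we have $\sigma_t^2\leq Cm$, and for real $\zeta,\zeta_1,\dots,\zeta_n$ of absolute value at most $\delta/8$,
\begin{gather}
\label{eq:L1}
\Big|\ln\E\, e^{\sum_t\zeta_tW_t}-\sum_tF_t(\zeta_t)\Big|\leq C\sum_{t\neq t'}|\zeta_t\zeta_{t'}|,\\
\label{eq:L2}
\big|F_t(\zeta)-\mu_t\zeta-\tfrac12\sigma_t^2\zeta^2\big|\leq C(1+\sigma_t^2)|\zeta|^3,\\
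\label{eq:L3}
|F_{t+k}(\zeta)-F_t(\zeta)|\leq C|\zeta|.
\end{gather}
\end{theorem}

\begin{remark}
By \eqref{eq:mixed} the covariance of $W_t$ and $W_{t+k}$ is bounded, with or without conditioning on $\lambda^m$. By \eqref{eq:L3} their conditional means differ by $O(1)$. It follows that $\Var\E[W_t\mid\lambda^m]\leq C$. For the uniform measure this says that $|\lambda^m|/m$ has fluctuations $O(1)$ in every domain. The argument of \cite{AG} rests on a bound $o(m^{1/2})$ for the fluctuations of the height function.
\end{remark}

\section{Non-degeneracy}
\label{sec:nondegeneracy}

In this section we assume in addition that $K^{-1}\leq q_t\leq K$, so that $x_i\asymp x_j$ for all $i,j$. With $P$ and $\kappa$ as in Sections \ref{sec:progression} and \ref{sec:averaging}, we show that
\begin{equation}
\label{eq:DD}
\E[D(\kappa)\mid\lambda^m=\nu]\asymp D(\nu).
\end{equation}
In a partition with $j$ entries, a column of height $b$ contributes $b(j-b)$ to $D$. Both $b$ and $j-b$ are non-decreasing along a pattern, so $D(\kappa)\leq D(\nu)$.

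For the lower bound we work in the irreducible unitary representation of $U(m)$ with highest weight $\nu$. Let $E_{ij}=E_{ji}^*$ be the standard generators of $\mathfrak{gl}_m$, and let $x=\diag(x_1,\dots,x_m)$ act as the positive operator $\prod_ix_i^{E_{ii}}$. Put
\begin{equation*}
\langle Y\rangle=\frac{\Tr(xY)}{\Tr x},\qquad
\Gamma_{ij}=\langle E_{ij}E_{ji}\rangle\geq0,\qquad
\Gamma_i=\sum_{j\neq i}\Gamma_{ij},\qquad
\bar\Gamma=\frac1m\sum_i\Gamma_i.
\end{equation*}

\subsection{The Casimir element}
The operator $\sum_{i,j}E_{ij}E_{ji}$ acts as the scalar $\sum_i\nu_i^2+D(\nu)$. Therefore
\begin{equation*}
\sum_{i\neq j}E_{ij}E_{ji}=D(\nu)+\sum_i(\nu_i-\nu_*)^2-\sum_i(E_{ii}-\nu_*)^2.
\end{equation*}
Every weight is a convex combination of permutations of $\nu$, so this operator is at least $D(\nu)$. By \eqref{eq:median} it is at most $(1+2L/m)D(\nu)$. The same bounds hold for the subalgebra $\mathfrak{gl}_\ell$ indexed by $P$ on each of its isotypic components, and $\langle\cdot\rangle$ weights these components according to the conditional law of $\kappa$. Hence
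\begin{equation}
\label{eq:casimir}
m\bar\Gamma\geq D(\nu),\qquad\sum_{i,j\in P,\ i\neq j}\Gamma_{ij}\leq C\,\E[D(\kappa)\mid\lambda^m=\nu].
\end{equation}
Computing the Casimir element on the tensor product with $(\mathbb{C}^m)^*$ shows that the eigenvalues of the self-adjoint block matrix $\mathbf{E}=[E_{ij}]$ are among the numbers $\nu_i+m-i$. Thus $\|\mathbf{E}\|\leq L+m$.

\subsection{Comparison of the coefficients}
Fix $i$ and let $w_l=1-x_l/x_i$. These numbers are bounded, and $w_i=0$. Cyclicity of the trace gives $\langle[E_{il},Y]\rangle=w_l\langle E_{il}Y\rangle$. With $Y=E_{li}$ this shows that $\Gamma_{il}\asymp\Gamma_{li}$. With $Y=E_{lj}E_{ji}$ and $i,j,l$ distinct it gives
\begin{equation*}
\Gamma_{ij}-\Gamma_{lj}=w_l\langle E_{il}E_{lj}E_{ji}\rangle.
\end{equation*}
Sum this over $l\neq i,j$, and put $B_j=\sum_{l=1}^mw_lE_{il}E_{lj}$. The omitted term $l=j$ of $\langle B_jE_{ji}\rangle$ is at most $Cm\Gamma_{ij}$ in absolute value, since $0\leq E_{jj}\leq L$. By the Cauchy--Schwarz inequality,
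\begin{equation*}
\Gamma_j\leq Cm\Gamma_{ij}+C\langle B_jB_j^*\rangle^{1/2}\Gamma_{ij}^{1/2}.
\end{equation*}
The row $(B_j)_j$ is the product of the row $(w_lE_{il})_l$ and $\mathbf{E}$, so $\sum_j\langle B_jB_j^*\rangle\leq Cm^2\Gamma_i$. Thus for every set $J$ not containing $i$,
\begin{equation}
\label{eq:comparison}
\sum_{j\in J}\Gamma_j\leq Cm\Big(\Gamma_i\sum_{j\in J}\Gamma_{ij}\Big)^{1/2}.
\end{equation}

Taking for $J$ all indices other than $i$, we find $\Gamma_i\geq c\bar\Gamma$ for every $i$. By Markov's inequality, at least half of the indices $i\in P$ satisfy $\Gamma_i\leq C\bar\Gamma$. For these, \eqref{eq:comparison} with $J=P\setminus\{i\}$ yields $\sum_{j\in J}\Gamma_{ij}\geq c\bar\Gamma$. Summing over $i$ and using \eqref{eq:casimir} proves \eqref{eq:DD}. In view of \eqref{eq:derivatives} we have established the following.

\begin{theorem}
\label{thm:variance}
Let a planar measure satisfy \eqref{eq:assumption} and $K^{-1}\leq q_t\leq K$. Then for $1\leq t\leq k$,
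\begin{equation*}
c\,\frac{\E D(\lambda^m)}{m^2}\leq\sigma_t^2\leq C\Big(1+\frac{\E D(\lambda^m)}{m^2}\Big).
\end{equation*}
\end{theorem}

\begin{remark}
Plane partitions in a $b\times(m-b)\times L$ box correspond to $\lambda^m=(L,\dots,L,0,\dots,0)$ with $b$ non-zero entries, and $D(\lambda^m)=Lb(m-b)$. If the three sides are comparable, all $\sigma_t^2$ are of order $m$.
\end{remark}

\section{Turning points}
\label{sec:turning}

Up to Proposition \ref{prop:transfer} we consider an arbitrary sequence of Gibbs measures of a fixed depth $n$. We assume that for some numbers $\mu_t$ and $\sigma_t\to\infty$, not necessarily the exact moments,
\begin{equation}
\label{eq:gaussian}
\E\exp\Big(\sum_tz_t\frac{W_t-\mu_t}{\sigma_t}\Big)\to\exp\Big(\frac12\sum_tz_t^2\Big)\qquad\text{for all }z\in\mathbb{R}^n.
\end{equation}
We also assume, as we may after passing to a subsequence, that
\begin{equation}
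\label{eq:limits}
\sigma_{t'}\ln(x_t/x_{t'})\text{ has a limit in }[-\infty,\infty]\text{ for all }t,t'.
\end{equation}
By convexity the convergence in \eqref{eq:gaussian} is locally uniform, and so is that of the first derivatives. By the \textit{tilt by} $z$ we mean the Gibbs measure with the same $\omega$ and with parameters $x_te^{z_t/\sigma_t}$. Under it $(W_t-\mu_t)/\sigma_t$ converges in law to $N(z_t,1)$, and its mean converges to $z_t$.

\subsection{The classes and the limiting process}
Write $t\sim t'$ if the limit $\gamma$ in \eqref{eq:limits} is finite. In this case tilt $x_{t'}$ to make it equal to $x_t$. Then $W_t$ and $W_{t'}$ have the same law, so
\begin{equation*}
\sigma_t/\sigma_{t'}\to1,\qquad(\mu_t-\mu_{t'})/\sigma_{t'}\to\gamma.
\end{equation*}
In particular $\sim$ is an equivalence relation. For a class $I$, let $x_I,\mu_I,\sigma_I$ be the values at its smallest element, and put $\gamma_t=\lim\sigma_I\ln(x_t/x_I)$ for $t\in I$. Then \eqref{eq:gaussian} becomes
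\begin{equation}
\label{eq:gaussian2}
\E\exp\Big(\sum_I\sum_{t\in I}z_t\frac{W_t-\mu_I}{\sigma_I}\Big)\to\exp\sum_t\big(\gamma_tz_t+\tfrac12z_t^2\big).
\end{equation}

Suppose that $t\not\sim t'$ and $x_t>x_{t'}$. For any fixed $z>0$, this inequality eventually survives a tilt of $x_t$ by $-z$ and of $x_{t'}$ by $z$. As $\ln Z$ is symmetric and convex in the logarithms of the variables, the tilted mean of $W_t$ is at least that of $W_{t'}$. Since $z$ is arbitrary,
\begin{equation}
\label{eq:separation}
\frac{\mu_I-\mu_J}{\sigma_I+\sigma_J}\to\infty\qquad\text{for distinct classes with }x_I>x_J.
\end{equation}

List the classes in decreasing order of $x_I$. In this order cut $\lambda^t$ into consecutive blocks $\lambda^{t,I}$ with $|I\cap[1,t]|$ entries. The block $I$ gains an entry on the slices $t\in I$. For $t\notin I$ define its \textit{jumps} and their ratio by
\begin{equation*}
G^{t,I}=\begin{cases}\lambda^{t,I}-\lambda^{t-1,I},&x_t<x_I,\\ \lambda^{t-1,I}-\lambda^{t,I},&x_t>x_I,\end{cases}
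\qquad\theta_{t,I}=\min\Big(\frac{x_t}{x_I},\frac{x_I}{x_t}\Big).
\end{equation*}
By interlacing the jumps are non-negative. Let $\Xi_j$ be the collection of all $\lambda^{t,I}$ with $t\in I$ and all $G^{t,I}$ with $t\notin I$, for $t\leq j$. It determines the first $j$ slices.

For each class let $H^I$ be a Hermitian matrix indexed by $I$, equal to $\diag(\gamma_t)_{t\in I}$ plus a GUE matrix with density proportional to $e^{-\Tr H^2/2}$. We denote by $\mathbb{M}_j$ the following law for $\Xi_j$:
\begin{itemize}
\item for $t\in I$, the entries of $\lambda^{t,I}$ are $\lfloor\mu_I+\sigma_Iy\rfloor$, where $y$ runs in decreasing order over the eigenvalues of the corner of $H^I$ indexed by $I\cap[1,t]$;
\item for $t\notin I$, the entries of $G^{t,I}$ are geometric with ratio $\theta_{t,I}$;
\item the matrices and the geometric variables are all independent.
\end{itemize}

\subsection{Tightness}
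Write $\lambda=\lambda^n$ and $y^I=(\lambda^{n,I}-\mu_I)/\sigma_I$. We show that the vectors $y^I$ are tight.

Let $\tilde\PP$ be a tilt by $z$ such that the numbers $\gamma_t+z_t$ are distinct. By \eqref{eq:gaussian}, $d\PP/d\tilde\PP$ is bounded in $L^2(\tilde\PP)$, so it suffices to prove tightness under $\tilde\PP$. Reorder so that the tilted parameters $\tilde x_t$ decrease. Then each class occupies the positions of its block, and $\min(\sigma_t,\sigma_{t+1})\ln(\tilde x_t/\tilde x_{t+1})$ is bounded away from zero.

Let $d_t=\sum_{i\leq t}(\lambda_i-\lambda^t_i)\geq0$. Given $\lambda$, a pattern has weight proportional to $\prod_{t<n}(\tilde x_{t+1}/\tilde x_t)^{d_t}$. The map $\lambda^t_i\mapsto\lceil(\lambda^t_i+\lambda_i)/2\rceil$ sends patterns to patterns with the same $\lambda$, is at most $2^{n^2}$-to-one, and at least halves every $d_t$. Therefore
\begin{equation*}
\tilde\E\prod_{t<n}(\tilde x_t/\tilde x_{t+1})^{d_t/2}\leq2^{n^2},
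\end{equation*}
and $d_t/\min(\sigma_t,\sigma_{t+1})$ is tight. Since $\lambda_t=W_t+d_t-d_{t-1}$, the claim follows.

\subsection{The last slice}
Split the variables as $u=(u',u'')$ with $\min u'>\max u''$, and split $\lambda=(\lambda',\lambda'')$ accordingly. Let $g$ be the last entry of $\lambda'$ minus the first entry of $\lambda''$. We have $s_\lambda(u)=\sum_\kappa s_\kappa(u')s_{\lambda/\kappa}(u'')$. Cutting a tableau between the rows of $\lambda'$ and those of $\lambda''$ gives
\begin{equation*}
s_{\lambda/\kappa}(u'')\leq s_{\lambda'/\kappa}(u'')s_{\lambda''}(u''),
\end{equation*}
with equality if $|\lambda'|-|\kappa|\leq g$. If $\kappa$ is allowed to have negative entries, the Pieri rule in the variables $1/u'_i$ gives
\begin{equation*}
\sum_\kappa s_\kappa(u')s_{\lambda'/\kappa}(u'')=s_{\lambda'}(u')\prod_{i,j}(1-u''_j/u'_i)^{-1}.
\end{equation*}
Let $\Sigma$ be a sum of independent geometric variables with ratios $u''_j/u'_i$. Sorting the last identity by degree in $u''$, we obtain
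\begin{equation*}
\mathrm{Prob}(\Sigma\leq g)\leq\frac{s_\lambda(u)\prod_{i,j}(1-u''_j/u'_i)}{s_{\lambda'}(u')s_{\lambda''}(u'')}\leq1.
\end{equation*}

Now let $u_t=x_te^{z_t/\sigma_I}$ for $t\in I$, and let $z$ and the $y^I$ stay bounded. Split off the classes one at a time, starting with the largest $x_I$. When $I$ is split off we have $\E\Sigma=o(\sigma_I)$, while $g/\sigma_I\to\infty$ by \eqref{eq:separation}. Hence, uniformly,
\begin{equation}
\label{eq:split}
s_\lambda(u)=(1+o(1))\prod_Is_{\lambda^{n,I}}\big((u_t)_{t\in I}\big)\prod_I\prod_{t\notin I}(1-\theta_{t,I})^{-|I\cap[1,t]|}.
\end{equation}
Here, for each pair $t'<t$ with $t'\in I$ and $t\notin I$, we replaced $1-\min(u_t/u_{t'},u_{t'}/u_t)$ by the asymptotically equal number $1-\theta_{t,I}$.

Let $\mathcal{B}(y;z)=\int\exp\Tr\big(\diag(z)U\diag(y)U^*\big)\,dU$, the integral being over the unitary group with Haar probability measure. For $\kappa$ with $j$ entries, the formulas of Weyl and Harish-Chandra give
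\begin{equation*}
\frac{s_\kappa(e^{\zeta_1},\dots,e^{\zeta_j})}{s_\kappa(1,\dots,1)}
=\mathcal{B}\big((\kappa_i+j-i)_i;\zeta\big)\prod_{i<l}\frac{\zeta_i-\zeta_l}{e^{\zeta_i}-e^{\zeta_l}}.
\end{equation*}
Together with \eqref{eq:split}, this shows that the conditional expectation given $\lambda$ of the exponential in \eqref{eq:gaussian2} converges to $\prod_I\mathcal{B}(y^I;\gamma+z)/\mathcal{B}(y^I;\gamma)$, locally uniformly in $y$. (In each factor $\gamma$ and $z$ are restricted to $I$.) These conditional expectations are bounded in $L^2$, by \eqref{eq:gaussian2} at $2z$. So every subsequential limit of $(y^I)_I$ satisfies
\begin{equation*}
\E\prod_I\frac{\mathcal{B}(y^I;z)}{\mathcal{B}(y^I;\gamma)}=\exp\sum_t\tfrac12(z_t^2-\gamma_t^2)\qquad\text{for all }z\in\mathbb{R}^n.
\end{equation*}

Divide the limit law by $\prod_I\mathcal{B}(y^I;\gamma)$ and lift it to a measure on block-diagonal Hermitian matrices which is invariant under block-unitary conjugation. The last formula is its Laplace transform at diagonal matrices, and by invariance it determines the whole transform. The lift is therefore a constant times a product of GUE laws. Multiplying it by $\exp\Tr(\diag(\gamma)H)$ restores the law of the spectrum. Thus $(y^I)_I$ converges in law to the spectra of the independent matrices $H^I$.

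\subsection{The earlier slices}
Fix a sequence of values of $\lambda$ along which every $y^I$ converges to a vector with distinct entries. Given $\lambda$, a pattern is determined by all its jumps together with the blocks $\lambda^{t,I}$ for $t\in I$, $t<\max I$. Let $\mathbb{Q}$ be the following product law on these data. The jumps are geometric with ratios $\theta_{t,I}$. For each $I$, the blocks are the lower rows of a Gibbs pattern with parameters $(x_t)_{t\in I}$ and last row $\lambda^{n,I}$.

Under $\mathbb{Q}$ the rescaled rows of the class $I$ are the points of a lattice of mesh $1/\sigma_I$ in the interlacing polytope below $y^I$. Their weights converge uniformly, up to normalization, to $\exp\sum_{t\in I}\gamma_t\Delta_t$, where $\Delta_t$ are the differences of consecutive row sums. The corner eigenvalues of a GUE matrix with a given spectrum are uniformly distributed in this polytope \cite{Bar}, and the $\Delta_t$ are its diagonal entries. Hence these rows are within $o(1)$ in total variation of the rounded corner eigenvalues of $\mu_I+\sigma_IH^I$, with $H^I$ conditioned to have spectrum $\lim y^I$.

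Choose $\epsilon\to0$ slowly enough. Then with $\mathbb{Q}$-probability tending to $1$, the interlacing inequalities in the pattern of each class $I$ hold with a margin $\epsilon\sigma_I$, and all jumps of that class are at most $\epsilon^2\sigma_I$. By \eqref{eq:separation}, on this event the data do come from a pattern of depth $n$. The weight of that pattern is
\begin{equation*}
\prod_tx_t^{W_t}=\prod_I\Big(x_I^{|\lambda^{n,I}|}\prod_{t\in I}(x_t/x_I)^{|\lambda^{t,I}|-|\lambda^{t-1,I}|}\Big)\prod_I\prod_{t\notin I}\theta_{t,I}^{|G^{t,I}|}.
\end{equation*}
Since $\ln(x_t/x_I)=O(1/\sigma_I)$ for $t\in I$, the factor in parentheses is $1+o(1)$ times the weight of the pattern of the class $I$. Divide by $s_\lambda(x)$ and use \eqref{eq:split}. We find that $\PP(\,\cdot\mid\lambda)=(1+o(1))\mathbb{Q}$ on this event, so the two laws are within $o(1)$ in total variation.

The spectrum of $H^I$ is almost surely simple. Skorokhod's representation and dominated convergence allow us to average over $\lambda$, with the following result.

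\begin{proposition}
\label{prop:transfer}
Let a sequence of Gibbs measures of depth $n$ satisfy \eqref{eq:gaussian} and \eqref{eq:limits} with $\sigma_t\to\infty$. If every class contains an element larger than $j$, then the total variation distance between the law of $\Xi_j$ and $\mathbb{M}_j$ tends to $0$.
\end{proposition}

\subsection{The process at the turning points}
Return to planar measures satisfying \eqref{eq:assumption}. Let $\mu_t,\sigma_t$ be given by \eqref{eq:W} for $t\leq k$, and extend them $k$-periodically. Suppose that all $\sigma_t\to\infty$. Since $\sigma_t|\ln p|\leq Cm^{-1/2}$, the limits in \eqref{eq:limits} depend only on the residues of $t$ and $t'$ modulo $k$. So every class is a union of residue classes. Theorem \ref{thm:laplace} with $\zeta_t=z_t/\sigma_t$ gives \eqref{eq:gaussian} for every $n$.

It remains to condition on $\lambda^m$. Put
\begin{equation*}
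Y_t=\E\big[e^{z(W_t-\mu_t)/\sigma_t}\mid\lambda^m\big].
\end{equation*}
The conditioned measures are planar, so \eqref{eq:L1} and \eqref{eq:L3} hold for them with the same constants. Hence, uniformly in $\lambda^m$,
\begin{equation*}
Y_t^2=(1+o(1))Y_tY_{t+k}=(1+o(1))\,\E\big[e^{z(W_t+W_{t+k}-2\mu_t)/\sigma_t}\mid\lambda^m\big].
\end{equation*}
By \eqref{eq:gaussian} we get $\E Y_t\to e^{z^2/2}$ and $\E Y_t^2\to e^{z^2}$, so $Y_t\to e^{z^2/2}$ in probability. By \eqref{eq:L1} again, for each $z\in\mathbb{R}^n$ the conditioned measures satisfy \eqref{eq:gaussian} in probability. A diagonal argument over rational $z$, together with convexity, gives sets $\Omega_m$ of partitions with $\PP(\lambda^m\in\Omega_m)\to1$ such that \eqref{eq:gaussian} holds conditionally along every sequence $\lambda^m\in\Omega_m$. Proposition \ref{prop:transfer} with $n=j+k$ applies to each such sequence, and so its conclusion holds uniformly on $\Omega_m$.

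Conversely, under any law of the form $\mathbb{M}_j$ with $\sigma_I\to\infty$, the variable $W_t$ with $t\in I$, $t\leq j$, is the sum of $\mu_I+\sigma_IH^I_{tt}+O(1)$ and an independent term. It is therefore not tight under any centering. So such a law cannot approximate the slices along a subsequence where $\Var W_t$ is bounded. We have proved our main result.

\begin{theorem}
\label{thm:main}
Consider lozenge tilings of domains containing a trapezoid of width $m\to\infty$, with arbitrary positive weights outside it, or more generally any planar measures. Assume \eqref{eq:assumption}, and pass to a subsequence along which \eqref{eq:limits} holds for $t,t'\leq k$. If $\sigma_1,\dots,\sigma_k\to\infty$, then for every fixed $j$,
\begin{equation*}
\E\,\big\|\mathrm{Law}(\Xi_j\mid\lambda^m)-\mathbb{M}_j\big\|_{TV}\to0.
\end{equation*}
If some $\sigma_t$ with $t\leq k$ does not tend to infinity, then no laws of the form $\mathbb{M}_k$ with diverging scales approximate the first $k$ slices.
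\end{theorem}

\begin{remark}
Given $\lambda^m$, the tilings inside and outside the trapezoid are independent. So $\Xi_j$ is asymptotically independent, in total variation, of everything outside. In particular, disjoint trapezoids which satisfy the hypotheses give asymptotically independent processes.
\end{remark}

\begin{remark}
Let $q_t=\alpha_te^{O(1/m)}$, with fixed periodic $\alpha_t$ and $\alpha_1\cdots\alpha_k=1$. Then the classes are the level sets of $\alpha_1\cdots\alpha_{t-1}$ and all drifts vanish, so each turning point carries an ordinary GUE minor process.
\end{remark}

\begin{remark}
As in \cite{AG}, it is enough that the three sides of the trapezoid are uncrossed with probability tending to $1$. Conditioning on this event deletes edges of the graph, and the theorem applies to the conditioned measure.
\end{remark}

\section{Skew plane partitions}
\label{sec:pp}

Consider skew plane partitions of unbounded height under the measure \eqref{eq:measure}, with any back wall and any weights for which the partition function is finite. According to the slope of the back wall, the $i$-th step from the edge is either $\lambda^{i-1}\prec\lambda^i$ or $\lambda^{i-1}\succ\lambda^i$. Let $\mathcal{D}$ be the set of steps of the second kind, and suppose that the first $j$ steps are of the first kind.

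This measure is a Schur process \cite{OR1}. Summing over the later slices with the skew Cauchy identity shows that the first $j$ slices are Gibbs, with $\omega(\nu)=s_\nu(x_i^{-1}:i\in\mathcal{D})$. By the Cauchy identity $W_1,\dots,W_j$ are independent, and $W_t$ is a sum of independent geometric variables with ratios $\vartheta_{ti}=q_t\cdots q_{i-1}$, $i\in\mathcal{D}$. Thus
\begin{equation}
\label{eq:ppmoments}
\mu_t=\sum_{i\in\mathcal{D}}\frac{\vartheta_{ti}}{1-\vartheta_{ti}},\qquad
\sigma_t^2=\sum_{i\in\mathcal{D}}\frac{\vartheta_{ti}}{(1-\vartheta_{ti})^2}.
\end{equation}
Let $\vartheta_t=\max_i\vartheta_{ti}$. For real $|\zeta|\leq(1-\vartheta_t)/4$ we have, with an absolute constant $C$,
\begin{equation*}
F_t'''(\zeta)=\sum_{i\in\mathcal{D}}\frac{\vartheta_{ti}e^\zeta(1+\vartheta_{ti}e^\zeta)}{(1-\vartheta_{ti}e^\zeta)^3}\leq\frac{C\sigma_t^2}{1-\vartheta_t}.
\end{equation*}
So \eqref{eq:gaussian} holds under the Lindeberg condition $\sigma_t(1-\vartheta_t)\to\infty$.

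The first $j$ slices have the same law as under the Gibbs measure of depth $2j$ with parameters $(x_1,\dots,x_j,x_1,\dots,x_j)$ and the same formula for $\omega$. In that measure every class has an element larger than $j$. Proposition \ref{prop:transfer} now yields the following.

\begin{theorem}
\label{thm:pp}
Consider a sequence of random skew plane partitions with arbitrary weights and back walls, whose first $j$ steps are of the first kind. Let $\mu_t,\sigma_t$ be given by \eqref{eq:ppmoments}, and suppose that $\sigma_t(1-\vartheta_t)\to\infty$ for $t\leq j$. Then along every subsequence satisfying \eqref{eq:limits}, the total variation distance between the law of $\Xi_j$ and $\mathbb{M}_j$ tends to $0$.
\end{theorem}

\begin{remark}
Take the weights $e^{-r}\alpha^{\pm1}$, $\alpha>1$, and the pentagonal floor of \cite{M1}. The $\vartheta_t$ stay away from $1$ and $\sigma_t^2$ is of order $1/r$, so the theorem applies. The classes are the odd and the even slices, and the two turning points are asymptotically independent. At each of them, the two GUE minor processes found in \cite{M1} differ by independent geometric variables with ratio $1/\alpha$. The theorem applies in the same way to the model of \cite{M2}. For the intermediate weights $e^{-r\pm\gamma r^{1/2}}$ there is a single class. The deformed process of \cite{M1} is then the minor process of a GUE matrix plus a diagonal matrix with two alternating entries.
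\end{remark}

\end{document}
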